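\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\SA}{\mathit{SA}}
\newcommand{\ISA}{\mathit{ISA}}
\newcommand{\LF}{\mathit{LF}}
\newcommand{\BWT}{\mathit{BWT}}
\newcommand{\LCP}{\mathit{LCP}}
\newcommand{\PLCP}{\mathit{PLCP}}
\newcommand{\op}{\mathit{op}}
\newcommand{\cl}{\mathit{cl}}

\title{Compressed Suffix Trees from the BWT\\ in Sublinear Time and Succinct Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that turns the word-packed Burrows-Wheeler transform (BWT) of a text into a compressed suffix tree, including the PLCP bitvector and the balanced parentheses representation of the topology. For text length $n$ and any alphabet size $\sigma\le n$, it runs in $O(n\cdot\min\{1,\log\sigma/\sqrt{\log n}\})$ time and uses $O(n\log\sigma/\log^{1/10}n)$ bits besides the input and the output. The best previous algorithm with $o(n\log\sigma)$ bits of working space, due to Prezza and Rosone, takes $\Theta(n\log\sigma)+\omega(n\log\log n)$ time. Ours is at most linear on every alphabet, and sublinear when $\log\sigma=o(\sqrt{\log n})$. Its running time equals that of the fastest known construction of any compressed suffix tree, which uses $O(n\log\sigma)$ bits of working space.

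\medskip\noindent\emph{Key words:} Burrows-Wheeler transform, compressed suffix tree, PLCP, succinct working space, word RAM.
\end{abstract}

\section{Introduction and Related Work}

The Burrows-Wheeler transform~\cite{BW} of a text of length $n$ on an alphabet of size $\sigma$ occupies about $n\log\sigma$ bits and is enough for counting pattern occurrences. The analysis of repeats and matches often calls for a suffix tree as well. Sadakane's compressed suffix tree (CST)~\cite{Sad} provides one with only $6n+o(n\log\sigma)$ further bits. It consists of a compressed suffix array (CSA), the PLCP bitvector, and the balanced parentheses sequence (BPS) of the tree. So small an index is most useful if it can be built in the memory that it finally occupies. Prezza and Rosone~\cite{PR} therefore studied its construction from the BWT in \emph{succinct} working space, that is, $o(n\log\sigma)$ bits besides the input and the output. We review what is known about each component.

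\textbf{CSA} The usual method collects suffix array samples while inverting the BWT one symbol at a time. This needs little space, but $\Omega(n)$ time.

\textbf{LCP} Beller et al.~\cite{BGOS} enumerate the LCP values from the BWT in $O(n\log\sigma)$ time and $O(n)$ bits. Prezza and Rosone~\cite{PR} reduce the space to $o(n\log\sigma)$ bits. Linear time is known in $O(1)$ words per run of the BWT~\cite{BSZL}, which is $\Theta(n\log n)$ bits in the worst case.

\textbf{PLCP and suffix tree topology} With $O(n\log\sigma)$ bits, both can be built in linear time~\cite{Bel,BCKM,MNN}. Tischler~\cite{Tis} adapts the algorithm of Beller et al.\ to the PLCP bitvector, with external memory in mind. In succinct space, the best bounds we know are those of~\cite{PR}, which repeats the enumeration once for each block of the BWT.

\textbf{Sublinear time} Kempa and Kociumaka showed that word parallelism gives $o(n)$ time on small alphabets, first for building the BWT~\cite{KK19} and then for a CST of their own design~\cite{KK23} and several suffix array indexes~\cite{KK26}. These algorithms start from the packed text, and none has succinct working space.

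The available trade-offs for building a CST are thus:
\begin{itemize}
\item $O(n\log\sigma)$ bits and $O(n)$ time~\cite{Bel,MNN};
\item $O(n\log\sigma)$ bits and $O(n\min\{1,\log\sigma/\sqrt{\log n}\})$ time, from the text and for a different CST~\cite{KK23};
\item $(\epsilon+o(1))\,n\log\sigma$ bits and $O(n(\log\sigma+\epsilon^{-1}\log\log n))$ time, for $0<\epsilon\le1$~\cite{PR}.
\end{itemize}

\paragraph{Our contributions} We obtain the time of the second bound in succinct space. Starting from the word-packed BWT, we build deterministically:
\begin{enumerate}
\item the PLCP bitvector and the BPS in $O(n)$ time and $O(n)$ bits, for every $\sigma\le n$ (Section~\ref{sec:linear});
\item all three components in $O(n\log\sigma/\sqrt{\log n})$ time and $O(n\log\sigma/\log^{1/10}n)$ bits, for $\log\sigma\le\sqrt{\log n}$ (Sections~\ref{sec:sample}--\ref{sec:bps}).
\end{enumerate}
Together they give our main result, Theorem~\ref{thm:main}. On constant alphabets it reduces the time for a succinct-space construction from $\omega(n\log\log n)$ to $O(n/\sqrt{\log n})$. The output is never used as scratch space.

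Contribution (1) combines known techniques, credited as they appear. Contribution (2) borrows two ideas from~\cite{KK19}: the selection rule of synchronizing sets, and the extension of a sample to all suffixes by radix sorting. The new difficulties are that the text is unavailable, that there is no room for it, and that the entire topology must be written out. We sample \emph{intervals of rows} instead of text positions. The BWT then falls into independent parts, each of which can be overwritten by a table of shortcuts of almost the same size. The topology is assembled from small sparse suffix trees.

The time bound is optimal for $\sigma=n^{\Omega(1)}$. For small alphabets we prove no matching lower bound. Conditional lower bounds at $n/\sqrt{\log n}$ are known~\cite{KK19,KK25,KK26}, but they take the text as input.

\section{Basic Concepts}

We use the word RAM with words of $\Theta(w)$ bits, where $w=\lceil\log n\rceil$. Let $\lambda=\lceil\log\sigma\rceil$. Rounding up, we assume $\sigma=2^\lambda$. The word-packed BWT takes $n\lambda$ bits and, as in~\cite{PR}, may be overwritten.

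The text $T[0,n)$ ends with a unique smallest symbol $\#$ and is read cyclically. Its sorted rotations are the \emph{rows} $0,\dots,n-1$. Row $x$ starts at position $\SA[x]$, the inverse permutation is $\ISA$, and $\BWT[x]=T[\SA[x]-1]$. We put $\LF(x)=\ISA[\SA[x]-1]$ and $\Psi=\LF^{-1}$. The map $\LF$ is the permutation that stably sorts the BWT, and $\Psi$ is increasing on rows with the same first symbol.

Row $x$ is \emph{preceded by} a string $u$ if $u$ occurs just before position $\SA[x]$. For an interval $I$ of rows, let
\[uI=\{\LF^{|u|}(x): x\in I\text{ is preceded by }u\}.\]
This is again an interval. If $I=[x,y)$ then $uI=[u\cdot x,\,u\cdot y)$, where $u\cdot x$ denotes the result of backward search for $u$ from index $x\in[0,n]$.

We write \emph{lcp} for the length of a longest common prefix. $\LCP[x]$ is the lcp of rows $x-1$ and $x$, with $\LCP[0]=0$, and $\PLCP[t]=\LCP[\ISA[t]]$. The \emph{PLCP bitvector} has length $2n$ and ones at the indices $\PLCP[t]+2t$. An \emph{LCE query} asks for the lcp of the suffixes at two text positions.

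We identify the leaves of the suffix tree with the rows. An internal node is identified both with its label, a right-maximal string, and with its interval of leaves. Let $\op[x]$ and $\cl[x]$ count the internal nodes whose first, respectively last, leaf is $x$. The BPS is $\beta_0\cdots\beta_{n-1}$, where $\beta_x$ consists of $\op[x]+1$ opening parentheses followed by $\cl[x]+1$ closing ones. The \emph{sparse suffix tree} of a set of rows is their compact trie, in which we always keep a root of string depth $0$.

We freely use the following standard tools~\cite{Nav}: lookup tables of $O(\sqrt n)$ words; constant-time rank, select and range minimum structures built in linear time; and the Elias--Fano code. The last stores $m$ increasing integers from $[0,m')$ in $m\log(m'/m)+O(m+w)$ bits, is built in $O(m)$ time, and supports access in constant time.

\section{Counters, LCE Queries and Word Parallelism}

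We recall four known results in the form in which we need them.

\begin{lemma}[Belazzougui~\cite{Bel}]\label{lem:count}
Suppose that a procedure, which we may run twice, issues $O(n)$ increments to $O(n)$ counters. The final values can be computed, and stored with constant-time access, in $O(n)$ additional time and bits.
\end{lemma}
\begin{proof}
Form groups of $k=\lceil\log w\rceil$ counters. The first run computes each group's sum, capped at $w^2$. The $O(n/w^2)$ groups that reach the cap get one word per counter. A group with sum $s<w^2$ gets $O(k+\min\{s,k^2\})$ bits. This suffices for the Elias $\gamma$ codes of its counters, which the second run updates by table lookup. Groups are located by select on a bitvector.
\end{proof}

\begin{theorem}[Kempa and Kociumaka~\cite{KK19}]\label{thm:lce}
A packed string of length $m\ge\sigma$ can be preprocessed deterministically in $O(m/\log_\sigma m)$ time and $O(m\log\sigma)$ bits so that LCE queries take constant time.
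\end{theorem}

\begin{lemma}[Hopcroft, Paul and Valiant~\cite{HPV}]\label{lem:tm}
A fixed multitape Turing machine can be simulated for $s$ steps, on packed tapes, in $O(1+s/w)$ time.
\end{lemma}

Indeed, for a small constant $\epsilon$, one table lookup on the state and the cells near the heads performs $\epsilon w$ steps. This lemma lets us describe word-parallel computations as plain scans with stacks.

The last tool is the fast wavelet tree construction of~\cite{BGKS,MNV}, together with its inverse. Take a list of strings of length $k$. For $j=0,\dots,k-1$ in turn, write down the $j$-th symbols of the strings in their current order, and then stably sort the list by those symbols. We call the sequence written down \emph{level} $j$.

\begin{lemma}\label{lem:levels}
Let $\lambda\le\sqrt w$ and $h=\lfloor\sqrt w/\lambda\rfloor$. Consider $m$ strings of $k\ge h$ symbols of $\lambda+1$ bits, each string fitting in a word. We can compute the packed levels from the strings, or the strings from the packed levels, in $O((m+4^{\sqrt w})k/h)$ time and $O(m+4^{\sqrt w})$ words.
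\end{lemma}
\begin{proof}
Work in phases of $h$ levels. A Turing machine receives the $h$ relevant symbols of each string and produces the levels by $O(\sqrt w)$ stable binary partitions. Each moves $O(\sqrt w)$ bits per string, so the phase takes $O(mw)$ steps, or $O(m)$ time. The RAM then reorders the full strings by counting sort on these $h$ symbols.

For the converse, the machine starts with $m$ empty records and goes through the $h$ levels backwards. A level determines its $\lambda+1$ partitions. The machine undoes them by merging, and prepends the level's symbols to the records. This yields $h$ symbols of every string, in the order in force at the start of the phase. The RAM appends them and sorts as before.
\end{proof}

\section{A Linear-Time Algorithm for Every Alphabet}\label{sec:linear}

We run the breadth-first algorithm of Beller et al.~\cite{BGOS} in constant time per step, after re-encoding the BWT in place.

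\paragraph{Reducing the alphabet} Split each symbol into $r\le4$ digits of at most $\lceil w/4\rceil$ bits, and tag each digit with its index. This turns $T$ into a cyclic string $T'$ of length $N=rn$, with distinct rotations, on $O(n^{1/4})$ symbols ordered first by tag. The first $n$ rows of $T'$ are the rows of $T$, and $\LCP[x]=\lfloor\LCP'[x]/r\rfloor$ for $x<n$. In this section $\LF$ and $\Psi$ refer to $T'$.

The BWT of $T'$ consists of $r$ layers, one for each tag. They arise from a least-significant-digit radix sort of the input in which every pass leaves behind, in their current order, the digits that it sorts on. We manage memory in pages of $\sqrt n$ bits, releasing pages as they are read. A pass writes to $O(n^{1/4})$ sequences, so the sort takes $O(n)$ time and $O(n^{3/4})$ extra bits.

\paragraph{Constant-time operations} Following~\cite{GMR}, cut a layer of $k$-bit digits into chunks of length $2^k$. Overwrite each digit with its rank in the stable sort of its chunk. The table that counts each digit in each chunk has $O(n)$ entries, with sum $n$. We store it in unary twice, ordered by chunk and ordered by digit. Rank and select on the first copy turn a stored rank into the digit and its offset among the equal digits of the chunk. The second copy then gives $\LF$. Thus access and $\LF$ take constant time, with $O(n)$ extra bits.

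We also list the first occurrences of the distinct symbols in a BWT interval, in constant time each. This is the method of~\cite{Mut,Sad2}. It needs $O(n^{1/4})$ words of scratch space and range minimum queries on the array of previous occurrences. The $O(N)$-bit encoding of~\cite{FH} answers these without the array, and is derived from the pushes and pops of a left-to-right stack scan. The stack is monotone, so it takes $O(N)$ bits when stored by differences.

\paragraph{The visit} Let $V_\ell=\{x:\LCP'[x]=\ell\}$. The symbol counts give $V_0$. At level $\ell$ we hold $V_\ell$ and $U=\{N\}\cup V_0\cup\dots\cup V_\ell$. For $x\in V_\ell$, the interval from $x$ up to its successor in $U$ is the range of a string $Wa$ with $|W|=\ell$. For each first occurrence $y$ of a symbol $c$ in this interval, $\LF(y)$ is the first row starting with $cWa$, so $\LCP'[\LF(y)]\le\ell+1$. We put $\LF(y)$ in $V_{\ell+1}$ if it is not in $U$.

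This finds all of $V_{\ell+1}$. Indeed, if $z\in V_{\ell+1}$, then rows $z-1$ and $z$ start with $cWa'$ and $cWa$ for some $a'<a$ and $|W|=\ell$. The range of $Wa$ then starts in $V_\ell$, and $\Psi(z)$ is its first occurrence of $c$.

Let $e(W)$ be the number of left extensions of a substring $W$. Summed over substrings of length $k$, the quantity $e(W)-1$ gives the number of substrings of length $k+1$ minus the number of length $k$. Hence $\sum_W(e(W)-1)\le N$. We visit $N$ intervals, so we list $O(N)$ occurrences.

Every set is stored as a bitvector with a list of its nonzero words. For predecessors and successors in $U$, we label each maximal run of zero words. When a run splits we relabel the smaller part, at a total cost of $O((N/w)\log N)$. The visit therefore takes $O(n)$ time and bits.

\paragraph{The two outputs} For the PLCP we follow Tischler~\cite{Tis} and compute
\[\delta[z]=\LCP'[\Psi(z)]-\LCP'[z]+1.\]
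These numbers are nonnegative and sum to $N$. At level $\ell$ we activate the rows of $V_\ell$ that are not closed, increment the counters of all active rows, and then close and deactivate the rows of $\LF(V_\ell)$. Row $z$ is incremented exactly $\delta[z]$ times, so Lemma~\ref{lem:count} applies. Iterating $\LF$ from row $0$ now yields all values of $\LCP'$ in reverse text order, and hence the PLCP bitvector.

After level $r\ell+r-1$, the set $U\cap[0,n]$ consists of $n$ and the rows $x$ with $\LCP[x]\le\ell$. Consider the intervals between its consecutive elements. Those with an endpoint of LCP value $\ell$ are exactly the children of the nodes of string depth $\ell$. This enumerates each non-root node once, and Lemma~\ref{lem:count} gives $\op$ and $\cl$. We obtain:

\begin{theorem}\label{thm:linear}
From the word-packed BWT of a text on an alphabet of size $\sigma\le n$, we can build the PLCP bitvector and the BPS in $O(n)$ time and $O(n)$ bits of working space. The BWT is replaced by an encoding of $n\lambda+O(n)$ bits with constant-time access and $\LF$.
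\end{theorem}

\section{Sampling the Rows}\label{sec:sample}

From now on $\lambda\le\sqrt w$. We fix
\[h=\lfloor\sqrt w/\lambda\rfloor,\quad K=h\lceil w^{2/5}\rceil,\quad \Gamma=\sigma^{K+2},\quad b=\Gamma^4,\quad M=2^{\lceil\sqrt w\rceil}.\]
Then $K\lambda=\Theta(w^{9/10})$ and $\Gamma=2^{\Theta(w^{9/10})}$. There are fewer than $\Gamma$ strings of length at most $K+1$, and each fits in a word. Our \emph{budget} is $O(n/h)=O(n\lambda/\sqrt w)$ time and $O(n\lambda/w^{1/10})$ bits.

We say that there are \emph{few} objects if there are at most $n/2^{\Omega(\sqrt w)}$ of them, and that a number is \emph{tiny} if it is $n^{o(1)}$. An operation is \emph{slow} if it takes polylogarithmic time. Storing few objects, sorting them, and spending slow operations on each is negligible within the budget.

\paragraph{Wavelet form} Cut the BWT into groups of $\sigma w^2$ symbols and replace each by its wavelet matrix~\cite{CNO}. A Turing machine does this, or undoes it, in $O(\lambda^2)$ steps per symbol, so the time is $O(n\lambda^2/w)$. Add the binary rank at every $w^2$-th bit, the count of each symbol before each group, and the cumulative symbol totals. These take $O(n\lambda/w)$ bits and time. In this form, access, rank, $\LF$, $\Psi$ and backward search for strings of length $O(K)$ are slow operations. The BWT is in wavelet form unless we say otherwise.

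\paragraph{Periodic rows} For $1\le|u|\le K$ and $0<|d|<b$, let $R_{u,d}$ be the set of rows $x$ that start with $u$ and satisfy $\Psi^{|u|}(x)=x+d$. On the rows starting with $u$, the difference $\Psi^{|u|}(x)-x$ is nondecreasing. So $R_{u,d}$ is an interval, which we find by binary search. The number of these intervals is tiny. Let $Z$ be their union, that is,
\[Z=\{x:|\Psi^p(x)-x|<b\text{ for some }1\le p\le K\}.\]
Let $E$ be the tiny set of rows of $Z$ within distance $2b$ of the first or last row of some $R_{u,d}$, and let $Y=Z\setminus E$. If $y\in Y\cap R_{u,d}$, then $[y-2b,y+2b]\subseteq R_{u,d}$. In particular, each maximal interval of $Y$ lies in one $R_{u,d}$.

\begin{lemma}\label{lem:per}
Let $R=R_{u,d}$, $p=|u|$ and $y\in Y\cap R$.
\begin{enumerate}
\item[(a)] $\Psi^j$ is a translation on $R$ for $0\le j\le p$, and $\LF(y),\Psi(y)\in Z$.
\item[(b)] $\SA[y+d]=\SA[y]+p$ and $\LCP[y]=\LCP[\Psi(y)]+1$.
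\item[(c)] $\op[y]\le\op[y+d]$ and $\op[y]\le b+K$. The same holds for $\cl$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The rows of $R$ share the prefix $u$, so the distance between two of them cannot shrink in any of the first $p$ applications of $\Psi$. After $p$ applications it is unchanged, so it never changes. If $x,x+d\in R$ and $j\le p$, it follows that $\Psi^p(\Psi^j(x))=\Psi^j(x+d)=\Psi^j(x)+d$. Thus $\Psi^j(x)\in Z$. Apply this with $(x,j)=(y,1)$ and with $(x,j)=(y-d,p-1)$.

(b) The first claim holds because $y+d=\Psi^p(y)$. For the second, rows $y-1$ and $y$ share their first symbol, and $\Psi$ maps them to adjacent rows. In the same way, $\LCP[x]=\LCP[x+d]+p$ whenever $x-1,x\in R$.

(c) A node with first leaf $y$ does not contain $y-1$, so its label has the form $uW$. The node $W$ contains $y+d$ but not $y+d-1$. Hence $uW\mapsto W$ is an injection into the nodes with first leaf $y+d$. Next, fewer than $b$ nodes with first leaf $y$ end before $y+|d|$. The others have distinct string depths in $(\LCP[y],\LCP[y+|d|]]$, and the two ends of this range differ by $p\le K$. The proof for $\cl$ is symmetric.
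\end{proof}

By (a), the cycle $\Psi$ enters and leaves $Y$ only through $E$. The text positions whose rows are in $Y$ therefore form a tiny number of maximal intervals, which we call \emph{stretches}. Suppose a stretch starts with row $y\in R_{u,d}$, and let $p=|u|$. By induction on $i$, its row at offset $ip+j$, for $0\le j<p$, is $\Psi^j(y)+id$, and its text is a prefix of $uuu\cdots$. It ends when one of these $p$ progressions first meets $E$. We compute this description of every stretch by trying all elements of $E$.

Let $X$ consist of row $0$ and all rows $x\notin Y$ such that $\Psi^j(x)\in Z$ for some $0\le j\le2K$. For the smallest such $j$ we have $\Psi^j(x)\in E$. So $X$ is tiny and easy to list. Note that $E\subseteq X$ and $X\cap Y=\emptyset$.

\paragraph{Atoms} Divide the rows into \emph{blocks} of length $b$. Cut the rows at every index $u\cdot z$, where $|u|\le K$ and $z$ is an endpoint of a block or of a maximal interval of $Z$. The resulting $O(n/\Gamma^3)$ intervals are the \emph{atoms}. Each has length at most $b$.

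The rows of an atom $A$ share their first $K$ symbols. For $j\le K$, the set $\Psi^j(A)$ lies in one block, and lies either inside or outside $Z$. Indeed, if $\Psi^j(x)<z\le\Psi^j(x')$ for rows with common prefix $u$ of length $j$, then $x<u\cdot z\le x'$.

Call $A$ \emph{free} if $A,\Psi(A),\dots,\Psi^K(A)$ all avoid $Z$. The blocks containing these sets form the \emph{itinerary} of $A$. They are distinct, by the definition of $Z$. We now apply the selection rule and the derandomization of~\cite{KK19} to itineraries.

\begin{lemma}\label{lem:sample}
Given nonnegative integer weights $\omega(A)$ with sum $O(n)$, we can select within the budget a set of free atoms of total weight $O(n/K)$ with this property: for every $x\notin X\cup Y$, one of $x,\Psi(x),\dots,\Psi^K(x)$ lies in a selected atom.
\end{lemma}
\begin{proof}
We rank the blocks, and select a free atom if the block of least rank in its itinerary is the first or the last one.

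Let $x\notin X\cup Y$. The rows $\Psi^j(x)$ with $j\le K$ lie in free atoms. Choose $j\in[0,2K]$ so that the block of $\Psi^j(x)$ has least rank. If $j\le K$, the atom of $\Psi^j(x)$ is selected. Otherwise the atom of $\Psi^{j-K}(x)$ is.

We assign the ranks in increasing order. A free atom is \emph{undecided} while its itinerary contains no ranked block. An undecided atom $A$ adds $2\omega(A)$ to the score of each of its $K-1$ inner blocks, and $-(K-1)\omega(A)$ to the score of its two outer blocks. The scores sum to zero, so some unranked block has a nonnegative score. We rank it next. Summing the scores of the blocks at the times they are chosen shows that twice the unselected weight is at least $K-1$ times the selected weight. With a priority queue, each atom costs $O(K)$ slow operations.
\end{proof}

\section{Walking Through the Text}\label{sec:walk}

Call a set $S$ of rows \emph{admissible} if it is a union of $O(n/\Gamma^2)$ intervals, has size $O(n/K)$, avoids $Y$, and contains $X$ and the atoms selected by some application of Lemma~\ref{lem:sample}. The weights $\omega(A)=|A|$ give a first admissible set.

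For $x\in S$, let $J(x)$ be the next row of $S$ on the cycle $\Psi$. The \emph{label} of this \emph{jump} is the text from position $\SA[x]$ up to, but excluding, $\SA[J(x)]$. If $\Psi(x)\notin Y$, the label has length at most $K+1$, and the jump is \emph{short}. Otherwise the jump crosses exactly one stretch. There is a tiny number of such \emph{long} jumps, and we store them explicitly. The short ones take too much space to be stored next to the BWT, so we store them in its place.

\begin{lemma}\label{lem:jump}
For an admissible $S$, we can convert the BWT within the budget to a \emph{jump form} and back. In jump form, a \emph{walk} takes $O(n/K)$ time. It streams the packed text and reports, in text order, the position of every row of $S$ and of every stretch.
\end{lemma}
\begin{proof}
Partition the targets of the short jumps into $O(n/\Gamma^2)$ intervals of length at most $b$, called \emph{cells}. Let $y$ be the target of a short jump with a label of length $k$. The BWT entries at rows $y,\LF(y),\dots,\LF^{k-1}(y)$ spell that label backwards. These rows, for all $y$ in a cell $I$, form the \emph{territory} of $I$. Distinct jumps use disjoint sets of rows.

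\emph{Territories.} The cell $I$ is a territory interval of depth $0$. For a territory interval $H$ of depth $j$ and a symbol $c$, split $cH$ into maximal intervals inside and outside $S$. Those outside are territory intervals of depth $j+1$. Those inside are \emph{arrival intervals} of depth $j+1$. The rows of an arrival interval jump into $I$ with a common label.

Every endpoint has the form $u\cdot z$, where $|u|\le K+1$ and $z$ is an endpoint of a cell or of a maximal interval of $S$. The territory intervals of all cells are pairwise disjoint, and so are the arrival intervals. Hence there are $O(n/\Gamma)$ of them. We compute and store them all, and then return the BWT to packed form.

\emph{Labels.} Consider the reversed labels of the jumps into $I$, in order of their targets, padded to length $K+1$ with a new largest symbol $\bot$. After $j$ stable sorts, the strings whose labels have length at least $j$ come first, in increasing order of $\LF^j(y)$. Level $j$ is therefore obtained by going through the intervals of depth $j$ in row order. We copy the BWT on a territory interval, write a run of $\bot$ for an arrival interval, and pad with $\bot$ at the end.

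So Lemma~\ref{lem:levels} computes the labels from the territory's entries, and those entries from the labels. Over all cells it takes $O(|S|K/h)=O(n/h)$ time, since its additive term is paid for only $O(n/\Gamma^2)$ cells.

\emph{Encoding.} For each label $u$, store in Elias--Fano code the offsets in $I$ of the $m_u$ targets with that label. We have $\sum_um_u=|I|$, and the numbers $\sigma^{-|u|}/(K+1)$ sum to at most $1$. Gibbs' inequality gives
\[\sum_u m_u\log\frac{|I|}{m_u}\;\le\;\lambda\sum_um_u|u|+|I|\log(K+1).\]
The first term on the right is exactly the number of bits that the territory occupies. Carve pages of $w^2$ bits out of the territory intervals, losing fewer than $w^2$ bits in each. Write the lists on these pages, and put the excess on fresh pages. The fresh pages and the page tables take $O(|S|\log K+n\lambda/w)$ bits in total. Cells do not interfere with each other, so we encode, and later restore, one cell at a time.

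\emph{Walking.} We address the rows of $S$ by their ranks in $S$. The arrival intervals and the sources of long jumps partition $S$, and rank on a bitvector of length $|S|$ finds the part containing $x$. For an arrival interval we store its first row, its label, its cell, and its starting point in the list of that label. As $J$ is increasing on rows with the same label, one list access gives $J(x)$. We follow the jumps from row $0$, whose position is $n-1$, and output the labels. The periodic labels of long jumps are written a word at a time. The total is $O(|S|+n\lambda/w)=O(n/K)$.
\end{proof}

Walks let us apply Theorem~\ref{thm:lce} to small parts of the text.

\begin{lemma}\label{lem:batch}
In jump form, we can answer $n\lambda/w^{11/10}$ LCE queries on pairs of distinct positions, and retrieve the $K$ symbols before each position, in $O(w^{1/5}n/K)$ time and $O(n\lambda/w^{1/10})$ bits.
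\end{lemma}
\begin{proof}
Cut $T$ into $\lceil w^{1/10}\rceil$ equal chunks, and process the $O(w^{1/5})$ ordered pairs of chunks in lexicographic order. For each pair, a walk extracts both chunks and the $K$ symbols before each. We apply Theorem~\ref{thm:lce} to the concatenated chunks and scan all the queries. An unfinished query whose current positions lie in this pair advances to a mismatch or to the end of a chunk. In the second case it resumes in a later pair. Each pair costs $O(n/K)$ time.
\end{proof}

\paragraph{The CSA and slow LCE queries} Among any $K+1$ consecutive positions, one has its row in $S$ or lies in a stretch. One walk therefore yields a pair $(t,\ISA[t])$ for every $w^2$ consecutive positions. With the wavelet form, these samples are our CSA. They make $\SA$, $\ISA$ and text access slow operations.

Next take a difference cover~\cite{BK} modulo $\tau$. This gives $O(n/\sqrt\tau)$ positions such that any two positions, advanced by a suitable common amount below $\tau$, both land in the set or run off the text. Choose $\tau$ polylogarithmic, but so large that finding and sorting the rows of these positions takes $O(n/w^2)$ time. Lemma~\ref{lem:batch} gives the lcp of consecutive ones, on which we support range minima. An LCE query now takes at most $\tau$ symbol comparisons and one range minimum. The lcp of any two rows is thus available, and binary search on it gives the remaining operations below.

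\begin{lemma}\label{lem:slow}
Within the budget we can build a CSA and make the following operations slow in wavelet form: $\SA$, $\ISA$, $\LCP$, the position of a minimum of $\LCP$ in an interval, the interval of rows sharing a given number of symbols with a given row, and the parent and lowest common ancestor of nodes.
\end{lemma}

In what follows we change form $O(1)$ times, and perform all slow operations outside jump form.

\section{Propagating Sparse Suffix Trees}\label{sec:prop}

We want to derive $\beta_x$, for $x\in uA$, from a small set of rows that depends only on the atom $A$. The set $A$ alone will not do, since many nodes may have one end in $A$ and the other far away.

The nodes whose first leaf is in $A$ and whose last leaf is not are ancestors of the last row of $A$. Group them by the atom containing their last leaf. The \emph{window} of a group is the smallest interval containing its last leaves. Define windows symmetrically for the nodes whose last leaf is in $A$ and whose first leaf is not. Each window is found by binary search on string depth.

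Let $P_A$ be the union of $A$ and its windows, and call the maximal intervals outside $P_A$ \emph{gaps}. Let $Q_A$ consist of $P_A$ and, for every gap $H$ and every $u$ with $|u|\le K$, the first and the last row of $H$ preceded by $u$. These two rows are obtained by applying $\Psi^{|u|}$ to the ends of $uH$.

\begin{lemma}\label{lem:local}
The sets $Q_A$ have total size $O(n)$ and consist of $O(n/\Gamma^2)$ intervals in total. If $|u|=j\le K$ and $x-1,x,x+1\in uA$, then $\beta_x$ is the same in the suffix tree of $T$ and in the sparse suffix tree of $\LF^j(Q_A)$.
\end{lemma}
\begin{proof}
Join two atoms if some node has one end in each. Nodes are nested or disjoint, so this graph is outerplanar, as in~\cite{Jac}. Hence there are $O(n/\Gamma^3)$ windows and gaps in total, and each gap adds at most $2\Gamma$ rows.

Suppose that $A_1<A_2<A'$ and that both $A_1$ and $A_2$ have a window in $A'$. Every node from $A_1$ to $A'$ contains every node from $A_2$ to $A'$, so the first window starts no earlier than the second ends. With the symmetric case, the windows have total length $2n+O(n/\Gamma^3)$ at most. This proves the first claim.

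Let $v$ be an internal node with first leaf $x$ and last leaf $e$. We show that $\Psi^j(e)\in Q_A$. Row $x-1$ starts with $u$ and is not in $v$, so $v$ has a label $uW$. The node $W$ contains $\Psi^j(x)$ but not $\Psi^j(x-1)$. Both rows are in $A$, so the first leaf of $W$ is in $A$ and its last leaf is in $P_A$. Now $\Psi^j(e)$ is the last leaf of $W$ preceded by $u$. If it lies in a gap, then that gap is contained in $W$, and $\Psi^j(e)$ is its last row preceded by $u$. In either case $\Psi^j(e)\in Q_A$.

So $v$, the lowest common ancestor of $x$ and $e$, is a node of the sparse tree with first leaf $x$. Conversely, a node of the sparse tree with first leaf $x$ does not contain $x-1\in\LF^j(Q_A)$, so its first leaf in the full tree is also $x$. The argument for last leaves is symmetric.
\end{proof}

Apply Lemma~\ref{lem:sample} with $\omega(A)=|Q_A|$. From now on, ``selected'' refers to this application. A selected atom is \emph{dropped} if $|Q_A|>\sqrt n$, and \emph{retained} otherwise. Only $O(\sqrt n)$ atoms are dropped. The set $S=X\cup\bigcup_{A\text{ selected}}(Q_A\setminus Y)$ is admissible, and we use its jump form.

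\paragraph{Collecting the data} Pack the sets $Q_A$ of the retained atoms into $O(w^{1/5})$ batches of at most $n\lambda/w^{11/10}$ rows. For each batch, a walk finds the text positions of its rows in $S$, which we mark in a bitvector of length $|S|$. The positions of its rows in $Y$ follow from Lemma~\ref{lem:per}(b), once we have precomputed $\SA$ on the first $b$ rows of each maximal interval of $Y$. Lemma~\ref{lem:batch} then gives the $K$ symbols preceding each row, and the lcp of consecutive rows of each $Q_A$. All batches together cost $O(w^{2/5}n/K)=O(n/h)$ time.

\paragraph{Phases} Fix a retained atom $A$ and let $m=|Q_A|$. We go through the levels $j=0,\dots,K$ in phases of $h$. When a phase starts at level $j_0$, the RAM holds the rows of $\LF^{j_0}(Q_A)$ in order, as a permutation of $Q_A$, with the exact lcp of consecutive rows.

It computes the same data for level $j_0+h$ in $O(m+M)$ time. The new order comes from a stable counting sort by the $h$ preceding symbols. If two consecutive rows have different keys, their lcp is that of the keys. Otherwise it is $h$ plus a range minimum of the old values.

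The levels in between are left to a Turing machine. In $O(m)$ time the RAM writes the sparse suffix tree at level $j_0$ in parentheses. Each internal node carries its string depth modulo $M$, and each leaf carries its $h$ preceding symbols. This is $O(\sqrt w)$ bits per node. To advance one level, the machine does the following.
\begin{enumerate}
\item For each bit of the next preceding symbol, least significant first, it replaces the current forest by the forest induced by the leaves with bit $0$, followed by the forest induced by those with bit $1$.
\item It adds $1$ to all string depths and puts the trees under a new root of depth $0$.
\item It prints the bare parentheses. With a stack of depths, it also finds the lcp modulo $M$ of each leaf with the previous leaf.
\end{enumerate}
An induced forest takes two scans. The first counts nonempty children on a stack, up to two, and marks the closing parentheses of the nodes with fewer than two. The second goes backwards with a stack and deletes the marked pairs.

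Step 1 stably sorts the leaves by their preceding symbol, which is the action of $\LF$, and leaves one induced tree for each symbol. So step 2 yields the sparse suffix tree at the next level. A phase makes $O(h\lambda)=O(\sqrt w)$ scans of $O(m\sqrt w)$ steps each. By Lemma~\ref{lem:tm} it takes $O(m)$ time. The total over all phases and atoms is $\sum_AO((|Q_A|+M)K/h)=O(n/h)$. We call this whole procedure a \emph{run}, and obtain:

\begin{lemma}\label{lem:run}
Within the budget, a run produces, one after another, the packed parenthesis sequences of the sparse suffix trees of $\LF^j(Q_A)$ for all retained atoms $A$ and all $j\le K$.
\end{lemma}

\section{Building the PLCP Bitvector}

Let $\phi(t)=\PLCP[t]+t$. This function is nondecreasing, with values in $[0,n)$. In the bitvector, the ones of positions $t-1$ and $t$ are separated by $\phi(t)-\phi(t-1)$ zeros. We start from the all-zero vector and set most of the ones during a run.

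Call a position \emph{selected} if its row lies in a selected atom. A selected position $t$ \emph{owns} $t,t-1,\dots,t-k$, where $k\le K$ is the largest number such that none of $t-1,\dots,t-k$ is selected. The walk that finds $t$ also finds $k$. No position has two owners. By Lemma~\ref{lem:sample}, every position whose row is outside $X\cup Y$ has one.

Call $t$ \emph{regular} if its row $y$ lies in a retained atom $A$, and some smaller row of $A$ is preceded by the same $K$ symbols. These symbols then do not include $\#$, and $\LF^j(y)-1\in\LF^j(A)$ for all $j\le K$. Consequently $\ell_j=\PLCP[t-j]$ is the lcp of the leaf $\LF^j(y)$ with the previous leaf of the sparse tree. The RAM knows $\ell_j$ when $h$ divides $j$, and the machine knows $\ell_j\bmod M$ at every level.

For a regular $t$, we set the one of $t$ itself from $\ell_0$. In the phase starting at level $j_0$, the RAM tests whether
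\[\phi(t-j_0)-\phi(t-j_0-h)=\ell_{j_0}+h-\ell_{j_0+h}<M.\]
If so, it gives the leaf the residue of $\ell_{j_0}$ and the number of levels $j\in(j_0,j_0+h]$ for which $t$ owns $t-j$. At each of these levels the machine computes
\[e=\ell_{j-1}+1-\ell_j=\phi(t-j+1)-\phi(t-j)\in[0,M)\]
from the residues, and appends $0^e1$ to a \emph{log} carried by the leaf. When reversed, the log is the part of the bitvector just before the one of position $t-j_0$. The RAM knows that location from $\ell_{j_0}$, and copies the log there.

The logs cover disjoint parts of the bitvector, so their total length is at most $2n$. Each of their bits takes part in $O(\sqrt w)$ scans. They add $O(n\sqrt w)$ machine steps to the run, which is $O(n/\sqrt w)$ time.

The following positions remain.
\begin{itemize}
\item Positions whose rows are in $X$. Their number is tiny.
\item Positions whose owner is not regular. A retained atom has at most $\Gamma$ such owners, and the dropped atoms have $O(b\sqrt n)$ in total. So these positions are few.
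\item Owned positions in a phase whose test fails. At most $hn/M$ positions $t'$ satisfy $\phi(t')-\phi(t'-h)\ge M$, and each causes at most $K$ failures. So these are few as well.
\item Positions in stretches. By Lemma~\ref{lem:per}(b), $\phi$ is constant on a stretch, so its ones are consecutive.
\end{itemize}
We list the first three kinds and set their bits by slow operations after the run. Each stretch takes one slow operation and is then filled a word at a time. We obtain:

\begin{lemma}\label{lem:plcp}
For $\lambda\le\sqrt w$, the PLCP bitvector can be built in $O(n\lambda/\sqrt w)$ time and $O(n\lambda/w^{1/10})$ bits of working space.
\end{lemma}

\section{Building the Suffix Tree Topology}\label{sec:bps}

Call a row $x$ \emph{known} if $x\in Y$, or if $x-1,x,x+1\in uA$ for a retained atom $A$ and some $u$ with $|u|\le K$. By Lemma~\ref{lem:sample}, any other row is in $X$, or is an end of some $uA$, or belongs to $uA$ for a dropped atom $A$. So there are few unknown rows, and we can list them. We partition the known rows into few intervals, called \emph{pieces}, and compute the substring of the BPS for each.

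\paragraph{Pieces in $Y$} Take a maximal interval of $Y$, contained in $R_{u,d}$. By Lemma~\ref{lem:per}(c), on each residue class modulo $|d|$ the arrays $\op$ and $\cl$ are monotone and bounded by $b+K$. So only a tiny number of its rows satisfy $\beta_x\ne\beta_{x-|d|}$. We evaluate $\beta_x$ by climbing at most $b+K+1$ parents from leaf $x$, and find these rows by binary search in each class. Cutting at them gives a tiny number of pieces. The substring of each is periodic with a period of tiny length, and can be written a word at a time.

\paragraph{Other pieces} We assign each remaining piece to one interval $uA$ whose interior contains it. By Lemma~\ref{lem:local}, its substring also appears in the parenthesis sequence for $\LF^{|u|}(Q_A)$. The sets $\LF^j(Q_A)$ are unions of intervals $u'H$, with $H$ an interval of $Q_A$ and $|u'|=j$. There are $O(n/\Gamma)$ of these in total, so we can precompute the ranks of each piece's leaves in its sparse tree. During a run, one table-driven scan of each printed sequence extracts the substrings assigned to it. The scans cost $\sum_AO(K+|Q_A|K/w)$ time, plus a constant per piece.

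\paragraph{Unknown rows} For an unknown row $x$, the count $\op[x]$ may be far too large to obtain by climbing. We recover it from tree depths instead. For $0\le i\le n$, let $D[i]$ be the number of internal nodes containing both rows $i-1$ and $i$, so that $D[0]=D[n]=0$. Then
\[D[x+1]-D[x]=\op[x]-\cl[x].\]
Moreover, $\op[x]$ or $\cl[x]$ is zero, because two internal nodes cannot intersect in a single leaf. So $D[x]$ and $D[x+1]$ determine $\beta_x$.

The unknown rows split the indices $0,\dots,n$ into few \emph{sections}, where $x$ and $x+1$ are in the same section if row $x$ is known. In each section choose an index $i$ that minimizes $\LCP[i]$, here treating $\LCP[0]$ and $\LCP[n]$ as $-1$. If $0<i<n$, let $[l,l')$ be the lowest common ancestor of leaves $i-1$ and $i$. Let $i'$ be whichever of $l$ and $l'$ has the larger LCP value. Either the node is the root and $i'\in\{0,n\}$, or its parent is the lowest common ancestor of $i'-1$ and $i'$. In both cases
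\[D[i]=D[i']+1\qquad\text{and}\qquad\LCP[i']<\LCP[i].\]

We find all these indices $i$ and $i'$ by slow operations, and cut the pieces at them. A first run records the length and the parenthesis excess of each piece's substring. Within a section, the excesses give the differences of $D$ between all piece borders. Process the sections by increasing $\LCP[i]$. The section of $i'$ comes before that of $i$, so $D[i']$ is available when needed. We thus get $D$ at every border, and with it $\beta_x$ for every unknown row.

Prefix sums of the lengths now give the place of every piece and every unknown row in the BPS. A second run copies the substrings there, and the rest is written a word at a time. We obtain:

\begin{lemma}\label{lem:bps}
For $\lambda\le\sqrt w$, the BPS can be built in $O(n\lambda/\sqrt w)$ time and $O(n\lambda/w^{1/10})$ bits of working space.
\end{lemma}

It remains to assemble the CST of~\cite{Sad}. For $\lambda\le\sqrt w$, Lemmas~\ref{lem:slow}, \ref{lem:plcp} and~\ref{lem:bps} give its three components. For $\lambda>\sqrt w$ we use Theorem~\ref{thm:linear}, whose $O(n)$ extra bits are then $O(n\lambda/\sqrt w)$. In that case we sample every $w^2$-th position by iterating $\LF$, and compute $\Psi(x)$ as $\ISA[\SA[x]+1]$.

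Finally, we add a select directory to the PLCP bitvector and a range min-max tree~\cite{NS} to the BPS, both over blocks of $w^2$ bits. They take $O(n/w)$ bits, are built by table lookups in $O(n/w)$ time, and answer queries in polylogarithmic time. This proves our main result.

\begin{theorem}\label{thm:main}
Let $T$ be a text of length $n$ on an alphabet of size $2\le\sigma\le n$. A deterministic algorithm replaces the word-packed BWT of $T$ with a compressed suffix tree in
\[O\!\left(n\cdot\min\left\{1,\frac{\log\sigma}{\sqrt{\log n}}\right\}\right)\text{ time, using }\;O\!\left(\frac{n\log\sigma}{\log^{1/10}n}\right)\text{ bits of working space.}\]
The tree consists of a CSA, the PLCP bitvector and the BPS. It occupies at most $n\lceil\log\sigma\rceil+6n+o(n\log\sigma)$ bits and supports all operations in polylogarithmic time.
\end{theorem}

\end{document}
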